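# The space-times in which the Dirac equation squares to the Klein-Gordon equation without spinor coupling

Claude

*Autonomous unpublished manuscript*

**Abstract**: We solve the matrix operator algebra that Alhaidari and Jellal obtained by requiring that the square of the Dirac equation in a curved space not couple the spinor components. If the connection term is fixed by symmetric quantization, the metric must be flat, in every dimension and for every matrix size. If that term is left free, curved solutions exist, and for spinors of the standard size we classify their metrics in all dimensions. They are assembled from group manifolds or their quotients by one-parameter subgroups, spaces of constant curvature, and plane-wave oscillators, subject to a parity rule. In 3+1 dimensions we list them explicitly. As an example, we obtain exact solutions in the Gödel universe.

## 1. INTRODUCTION

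A single particle in a gravitational background is the simplest system in which quantum mechanics meets general relativity. In flat space, the square of the Dirac operator is the wave operator times the unit matrix, so each spinor component obeys the Klein-Gordon equation. The covariant equation of Fock and Weyl [1] loses this property in a curved space, because its square contains the spin connection [2]. One may ask whether another choice of the term without derivatives restores it, and in which space-times. Wherever it does, the spinor problem is solved as soon as the scalar problem is.

Alhaidari and Jellal [3] turned this question into a matrix operator algebra. In a space-time of dimension $d=n+1$, consider

$$D\psi=m\psi,\qquad D=\gamma^\mu\partial_\mu+W,\qquad \{\gamma^\mu,\gamma^\nu\}=2g^{\mu\nu},\tag{1}$$

where $\gamma^\mu$ and $W$ are smooth complex $N\times N$ matrices. Symmetric ordering of $\gamma^\mu p_\mu$ gives $W=\frac12\partial_\mu\gamma^\mu$. This suggests the family

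$$W=-\tfrac{\lambda}{2}\,\partial_\mu\gamma^\mu+w_\mu\gamma^\mu ,\tag{2}$$

with a constant $\lambda$ and functions $w_\mu$. The case $w_\mu=0$ was proposed in [3], and the second term was added in [4]. Both works solved the algebra for static metrics in 1+1 dimensions. The general representation problem was posed in [3] and left open.

Related constructions are known in other contexts. Dirac's equation in de Sitter space [5] and Kostant's cubic Dirac operator [6] have scalar squares, and the square of the Dirac oscillator [7] is scalar up to a spin-orbit term. We will use all three. In geometric language, the absence of coupling is a flatness condition on a spinor connection modified by forms of all degrees, such as the one in [8]. For a 3-form alone, this is the problem of Cartan and Schouten [9]. Flat spinor connections of other types have been studied in supergravity [10] and on Cahen-Wallach spaces [11]. We know of no earlier classification for a general $W$.

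The present work establishes three results.

- **(A)** With the term (2), the algebra has solutions only in flat space, for all $d$ and $N$. In particular, the metrics of [3,4] are flat.
- **(B)** With $W$ free and the standard size $N=2^{[d/2]}$, the admissible metrics in every dimension are those of Eq. (11), subject to the parity rule stated there.
- **(C)** For $d=2,3$ they are the metrics of constant curvature. For $d=4$ they form the explicit list (26).

All statements are local, and no Hermiticity condition is imposed. We use the signature $(-,+,\dots,+)$; the convention of [3] follows from $g\to-g$, $D\to iD$. We conclude with exact solutions in the Gödel universe. We begin by writing down the algebra and proving (A).

## 2. THE OPERATOR ALGEBRA: KILLING VECTORS & SYMMETRIC QUANTIZATION

Let $\nabla$ be the Levi-Civita derivative acting on vector indices only, so that each matrix entry of $\gamma^\mu$ is treated as a complex vector field. Then

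$$D^2=\Box+\big(\gamma^\mu\nabla_\mu\gamma^\nu+\{W,\gamma^\nu\}\big)\partial_\nu+\gamma^\mu\partial_\mu W+W^2 .\tag{3}$$

We call $D$ *decoupled* if $D^2$ is a scalar operator times the unit matrix. This is the algebra

$$\gamma^\mu\nabla_\mu\gamma^\nu+\{W,\gamma^\nu\}=2a^\nu\mathbf 1,\tag{4a}$$

$$\gamma^\mu\partial_\mu W+W^2=\Phi\,\mathbf 1,\tag{4b}$$

for some functions $a^\nu$ and $\Phi$. The algebras of [3,4] correspond to particular choices of $a^\nu$. For example, the canonical equation without first derivatives has $2a^\nu=g^{\rho\sigma}\Gamma^\nu_{\rho\sigma}$. In [3], the right side of (4b) may also be a diagonal matrix. This does not affect (A), which uses (4a) alone. In (B) and (C) we require that all components obey the same equation, as they do in the solutions of [3].

The starting point is that $D$ commutes with its own square. Put $F_{\mu\nu}=\nabla_\mu\gamma_\nu$. If (4a) holds, the second order part of $[D^2,D]$ is $2F^{\mu\nu}\nabla_\mu\nabla_\nu$. Therefore $F_{\mu\nu}$ is antisymmetric, that is, *every entry of $\gamma^\mu$ is a Killing vector*. Differentiating the Clifford relation then shows that

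$$G_{\mu\nu\rho}=\{F_{\mu\nu},\gamma_\rho\}\quad\text{is totally antisymmetric.}\tag{5}$$

The matrices $\gamma^\mu$ are linearly independent, so their entries span every complexified tangent space. Hence the space-time is locally homogeneous, and its metric and Killing vectors are analytic. This already excludes the Schwarzschild and Kerr metrics for every $N$.

With $\widehat W=W-a_\mu\gamma^\mu$, Eq. (4a) reads

$$\gamma^\mu F_{\mu\nu}+\{\widehat W,\gamma_\nu\}=0 .\tag{6}$$

If (4b) also holds, each entry $K+w$ of $D$ commutes with $\Box+2a^\nu\partial_\nu+\Phi$. Since a Killing vector $K$ commutes with $\Box$, the first order terms give $\nabla w=[K,a]$. Equivalently,

$$\partial_\mu\widehat W=(\partial_\nu a_\mu-\partial_\mu a_\nu)\gamma^\nu .\tag{7}$$

Now assume only (4a), and let $W$ be given by (2). Killing vectors have zero divergence, so $\partial_\mu\gamma^\mu=-\frac12\gamma^\mu\partial_\mu\ln|g|$, where $|g|=|\det g_{\mu\nu}|$. Thus $\widehat W$ is a linear combination of the $\gamma^\mu$, and (6) makes $\gamma^\mu F_{\mu\nu}$ a multiple of the unit matrix. Its trace vanishes because $G_{\mu\nu}{}^{\mu}=0$. Therefore $\gamma^\mu F_{\mu\nu}=0$, which gives $\gamma^\mu G_{\mu\nu\rho}=-2F_{\nu\rho}$. On the other hand, by (5),

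$$\gamma^\mu G_{\mu\nu\rho}=\gamma^\mu G_{\nu\rho\mu}=\gamma^\mu F_{\nu\rho}\gamma_\mu+d\,F_{\nu\rho},\qquad\text{so}\qquad \gamma^\mu F_{\nu\rho}\gamma_\mu=-(d+2)F_{\nu\rho}.\tag{8}$$

In an orthonormal frame, the map $X\mapsto\gamma^\mu X\gamma_\mu$ is a sum of $d$ commuting involutions, so its eigenvalues lie in $[-d,d]$. Hence $F=0$. The entries of $\gamma^\mu$ are then parallel, and the metric is flat. This proves (A).

It also gives all solutions of the algebra of [3]. In Minkowski coordinates $X^a$ the gamma matrices are constant, and for $w_\mu=0$,

$$D=|g|^{-\lambda/4}\,\gamma^a\frac{\partial}{\partial X^a}\,|g|^{\lambda/4},\tag{9}$$

with $|g|$ computed in the original coordinates. The square has no first derivatives in those coordinates exactly when $\partial_\mu\big(|g|^{(1+\lambda)/2}g^{\mu\nu}\big)=0$. For the model $g^{-1}=\partial_t^2-a(x)^2(\partial_x+\mu\partial_t)^2$ of [3], with non-constant $a$, this gives $\lambda=1$, as found there. Its Minkowski coordinates are $t-\mu x$ and $\int dx/a$.

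## 3. CURVED SOLUTIONS IN n+1 DIMENSIONS: CONSTRUCTION

From now on $W$ is free. We need three kinds of pieces, and to each we assign a *defect* equal to 0 or 1.

A *core* of defect $\delta$ is a Riemannian or Lorentzian space $(M_0,g_0)$, of dimension $d_0\ge0$, with $d_0+\delta$ complex Killing vectors that are linearly independent over the constants and satisfy

$$g_0^{-1}=\sum_aK_a\otimes K_a,\qquad [K_a,K_b]=f_{abc}K_c ,\tag{10}$$

where the $f_{abc}$ are totally antisymmetric constants. Thus, a core is a real form of a complex group with a bi-invariant metric ($\delta=0$), or of its quotient by a one-parameter subgroup ($\delta=1$).

A *space form* has dimension $k\geq2$ and constant nonzero curvature. Its defect is 1 for even $k$ and 0 for odd $k$.

An *oscillator* is a term $|dx|^2+\omega^2|x|^2du^2$ in the metric, with $x\in\mathbb R^k$ and $\omega^2$ real and nonzero. It is allowed when the core has a parallel null vector $Z=\nabla u$ that commutes with all the $K_a$. Its defect is 1 for odd $k$ and 0 for even $k$.

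The precise form of (B) is as follows. *A Lorentzian metric admits a decoupled operator with $N=2^{[d/2]}$ if and only if it is locally*

$$g=g_0+\sum_j g_j+\sum_i\big(|dx_i|^2+\omega_i^2|x_i|^2du^2\big),\tag{11}$$

*where $g_0$ is a core, the $g_j$ are space forms, and the total defect is 0 for odd $d$ and at most 1 for even $d$. In that case, one can arrange that $D^2=\Box+\text{const}$.*

In harmonic coordinates, such an operator gives the canonical Klein-Gordon equation of [3] with a constant curvature term.

We first prove sufficiency. To each piece we assign its own anticommuting generators $e_a$, with $e_a^2=1$, in number equal to its dimension plus its defect. By the parity rule, all generators together are represented by matrices of size $2^{[d/2]}$. The operators below are odd in the generators. Those of different factors therefore anticommute, and their squares add.

For the core we take Kostant's operator [6],

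$$D_0=e_aK_a-\tfrac1{12}f_{abc}e_ae_be_c,\qquad D_0^2=\Box_0-\tfrac1{24}f_{abc}f_{abc}.\tag{12}$$

In the square, the terms linear in $K_a$ cancel by (10), and the quartic term vanishes by the Jacobi identity.

A space form of curvature $\kappa$ is a real form of the quadric $\sum_{a=0}^kx_a^2=1/\kappa$. Let $L_{ab}=x_b\partial_a-x_a\partial_b$ and $\Lambda=\sum_{a<b}\epsilon_a\epsilon_bL_{ab}$, with $k+1$ auxiliary Clifford generators $\epsilon_a$. Then $\Lambda(\Lambda+k-1)=-\sum_{a<b}L_{ab}^2=-\Box/\kappa$. As in [5], it follows that

$$\Big[\sqrt{-\kappa}\,\big(\Lambda+\tfrac{k-1}{2}\big)\Big]^2=\Box-\tfrac14\kappa(k-1)^2 .\tag{13}$$

The products $\epsilon_a\epsilon_b$ can be represented by matrices of size $2^{[k/2]}$. The number of generators assigned to this piece is odd, and the even part of their Clifford algebra is exactly that matrix algebra. Multiplying by their normalized product, which is central and odd, makes the operator odd without changing its square.

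To attach an oscillator to the core, put $\theta=[D_0,u]=e_aK_a(u)$. This matrix is constant because $[K_a,Z]=0$. Moreover, $\theta^2=0$ and $\{D_0,\theta\}=[\Box_0,u]=2Z$. Let $\chi$ be the product of all the generators of the oscillator, normalized by $\chi^2=1$. Their number is even, so $\chi$ is even and anticommutes with each of them. With $\hat\partial=\sum_{l=1}^ke_l\partial_l$ and $\hat x=\sum_{l=1}^ke_lx_l$, define

$$Q=\hat\partial+\omega\,\hat x\chi Z,\qquad \Sigma=\tfrac12\big([\hat\partial,\hat x]-1\big)\chi .\tag{14}$$

Here $Q$ is a Dirac oscillator [7]. Since $[\hat\partial,\hat x]-1$ anticommutes with both $\hat\partial$ and $\hat x$, the operator $\Sigma$ commutes with $Q$. We also have

$$Q^2=\Delta_x-\omega^2|x|^2Z^2+\omega Z(2\Sigma+\chi).$$

The wave operator of the enlarged metric is $\Box=\Box_0+\Delta_x-\omega^2|x|^2Z^2$. Hence $(D_0+Q-\omega\theta\Sigma)^2=\Box+\omega\chi Z+\text{const}$. The term $\omega\chi Z$ is removed by conjugation:

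$$D=e^{\omega\chi u/2}\big(D_0+Q-\omega\theta\Sigma\big)e^{-\omega\chi u/2},\qquad D^2=\Box+\text{const}.\tag{15}$$

This first order operator is odd, commutes with $Z$, and satisfies $[D,u]=\theta$. The step can therefore be repeated for each oscillator, which proves sufficiency.

## 4. COMPLETENESS OF THE SOLUTIONS: ISOTROPY & THE PARITY RULE

Let $D$ be decoupled with $N=2^{[d/2]}$. Fix a point $o$ with tangent space $V$. We identify $\mathfrak{so}(V)$ with $\Lambda^2V$, a 2-form $\sigma$ acting as $v\mapsto\iota_v\sigma$. Let $\mathfrak g$ be the algebra of real Killing vectors near $o$, and let $\mathfrak h\subset\Lambda^2V$ be the isotropy algebra.

A Killing vector is determined by its jet $(v,\sigma)$, which consists of its value and its covariant derivative at $o$. Up to an overall sign, the bracket is [12]

$$[(v,\sigma),(v',\sigma')]=\big(\sigma v'-\sigma'v,\ [\sigma,\sigma']-R(v,v')\big).\tag{16}$$

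A tensor field $s$ that is invariant under $(v,\sigma)$ obeys $\nabla_vs=\sigma\cdot s$ at $o$. We denote by $\mathfrak h^{[q]}$ the space of $q$-forms all of whose $(q-2)$-fold contractions lie in $\mathfrak h$.

### 4.1 Expansion of the gamma matrices

Identify $v\in V$ with the matrix $v^\mu\gamma_\mu(o)$. For even $d$, let $e_*$ be the chirality matrix at $o$, with $e_*^2=1$, and put $\tilde V=V_{\mathbb C}\oplus\mathbb Ce_*$. For odd $d$, put $\tilde V=V_{\mathbb C}$ and omit all terms containing $e_*$.

Since $\dim\tilde V$ is odd, the odd part and the even part of its Clifford algebra each map bijectively onto the $N\times N$ matrices. We may thus regard every matrix as an odd form $s$ on $\tilde V$, with $\{s,v\}=2\iota_vs$. By (5), each expression $\iota_{\rho_1}\cdots\iota_{\rho_r}F_{\mu\nu}$ is antisymmetric in all its indices. This means that

$$F_{\mu\nu}=\iota_\nu\iota_\mu A,\qquad A=B_2\wedge e_*+B_3+B_4\wedge e_*+B_5+\cdots,\qquad B_q\in\Lambda^qV_{\mathbb C}.\tag{17}$$

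Every coefficient of $\gamma$ in this expansion is a Killing vector, and only the coefficients of vectors of $V$ are nonzero at $o$. Reading off their jets, we obtain

$$(v,\iota_vB_3)\in\mathfrak g_{\mathbb C}\quad(v\in V),\qquad B_q\in\mathfrak h^{[q]}_{\mathbb C}\quad(q\ne3).\tag{18}$$

In particular, there are real 3-forms $T$ such that $(v,T_v)\in\mathfrak g$ for all $v$, where $T_v=\iota_vT$. They form an affine space over $\mathfrak h^{[3]}$.

### 4.2 Decomposition of the isotropy algebra

We use the following theorem [13]. *If the contractions of a nonzero 3-form on a Euclidean space $E$ generate an algebra $\mathfrak k$ that acts irreducibly, then either $\mathfrak k=\Lambda^2E$, or $\mathfrak k$ is compact simple and $E$ is its adjoint representation.*

Accordingly, call $(E,\mathfrak k)$ a *pair* if $E\subset V$ is nondegenerate of dimension at least 3, and $\mathfrak k\subset\mathfrak h\cap\Lambda^2E$ is either all of $\Lambda^2E$ or a compact simple algebra in its adjoint representation. For a pair, $\mathfrak k$ is semisimple, $E$ is absolutely irreducible, and $\Lambda^2E$ has no invariants. The only possible invariant in $\Lambda^2E\otimes E$ is the Cartan 3-form, which occurs when $E\cong\mathfrak k$ [14]. Thus the only possible copy of $E$ in $\Lambda^2E$ is $\mathfrak k$ itself. Decomposing $\mathfrak h$ under $\mathfrak k$ therefore gives

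$$\mathfrak h=(\mathfrak h\cap\Lambda^2E^\perp)\oplus(\mathfrak h\cap\Lambda^2E)\oplus(U\wedge E),\qquad U=\{v\in E^\perp:\ v\wedge E\subset\mathfrak h\}.\tag{19}$$

If $U$ contains a non-null vector $v$, then $v\wedge E$ generates $\Lambda^2(E+\mathbb Rv)$, and we obtain a larger pair. Otherwise, $U$ is zero or a null line. We call a pair a *split block* if $U=0$ and $\mathfrak k=\Lambda^2E$, and a *null block* if $U$ is a null line.

Choose a maximal family of mutually orthogonal blocks $E_i$. Let $V_0$ be their orthogonal complement, and put $\mathfrak h_0=\mathfrak h\cap\Lambda^2V_0$. Each $U_i$ is preserved by $\mathfrak h\cap\Lambda^2E_i^\perp$. Invariance under the other $\mathfrak k_j$ places it in $V_0$, and invariance under $U_j\wedge E_j$ makes it orthogonal to $U_j$. Hence all the nonzero $U_i$ equal one null line $\mathbb Rp\subset V_0$, and

$$\mathfrak h=\mathfrak h_0\oplus\bigoplus_i\big[(\mathfrak h\cap\Lambda^2E_i)\oplus(U_i\wedge E_i)\big].\tag{20}$$

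We claim that $\mathfrak h_0^{[4]}=0$, so that $\mathfrak h_0^{[q]}=0$ for all $q\ge4$. Suppose that $B\in\mathfrak h_0^{[4]}$ is nonzero. Choose $t\in V_0$, timelike if $V_0$ is Lorentzian, such that $C=\iota_tB\ne0$. The contractions of $C$ generate a subalgebra of $\mathfrak h_0$ that acts on the Euclidean space $V_0\cap t^\perp$. Split this space orthogonally into irreducible subspaces. Then $C$ vanishes whenever two of its arguments lie in different subspaces, so it is a sum of forms supported on single subspaces. The quoted theorem, applied to a nonzero summand, yields a pair $(E,\mathfrak k)$ with $E\subset V_0$.

For suitable $e,e'\in E$, the element $\iota_e\iota_{e'}B$ of $\mathfrak h$ has a nonzero component in $E^\perp\wedge E$. Thus $U\neq0$ for this pair. By (20), any pair in $V_0$ has $U\subset V_0$. Enlarging the pair as long as $U$ contains a non-null vector, we reach a new block inside $V_0$. This contradicts maximality and proves the claim.

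The algebra $\bigoplus\mathfrak k_i$ is semisimple, so it fixes some $T$ in the affine space of Sec. 4.1. After subtracting Cartan forms of blocks, which lie in $\mathfrak h^{[3]}$, we may assume that $T\in\Lambda^3V_0$.

### 4.3 The metric

Let $M_0=\exp_oV_0$. It is the zero set of $\bigoplus\mathfrak k_i$, so it is totally geodesic. The centralizer $\mathfrak g_0$ of $\bigoplus\mathfrak k_i$ in $\mathfrak g$ contains all $(y,T_y)$ with $y\in V_0$, so it is locally transitive on $M_0$.

A split block is invariant under $\mathfrak h$ and is annihilated by every $T_v$. It therefore extends to a parallel $\mathfrak g$-invariant distribution, and it splits off as a factor [15]. This factor is homogeneous and isotropic, so it has constant curvature.

Next, let $E$ be a null block, with $e,e'\in E$ and $y\in E^\perp$. The curvature is $\mathfrak k$-invariant. Its components with three indices in $E$ would be proportional to the Cartan form, and they vanish by the Bianchi identity. Consequently,

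$$R(e,e')\in\Lambda^2E,\qquad R(y,e)=\rho(y)\wedge e,\tag{21}$$

with $\rho$ symmetric. Three conclusions follow.

First, $[(y,T_y),(e,0)]=(0,-R(y,e))$ shows that $\rho(y)\in\mathbb Rp$. Hence $\rho=\omega^2p\otimes p$ with $\omega^2$ real.

Second, $R(p,e)=0$. Invariance of $R$ under $p\wedge E$ then says that $R(e,e')$ commutes with $p\wedge E$, so $R(e,e')=0$. Thus the Killing vectors $X_e=(e,0)$ commute, both within one null block and between different null blocks.

Third, the bracket of $(y,T_y)$ with $(0,p\wedge e)$ shows that $T_yp\in\mathbb Rp$. Since $T(y,p,z)$ is antisymmetric in $y$ and $z$, this forces $T_yp=0$.

By Schur's lemma, along $M_0$ the $X_e$ are normal to $M_0$, those of different blocks are orthogonal, and $\langle X_e,X_{e'}\rangle=c_i^2\langle e,e'\rangle$ for $e,e'\in E_i$. Using their flows as coordinates, and leaving aside the split factors, the metric becomes

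$$g_0+\sum_ic_i^2\,|d\xi_i|^2,\qquad \nabla^2c_i=c_i\rho_i,\qquad c_i(o)=1,\quad dc_i(o)=0 .\tag{22}$$

The middle relation is the curvature formula for a warped product. In it, $\rho_i$ is the $\mathfrak g_0$-invariant tensor field on $M_0$ defined by (21).

If $\omega_i=0$, then $c_i=1$ and the block is a flat factor. If some $\omega_i\ne0$, then $\rho_i=\omega_i^2Z\otimes Z$ for a $\mathfrak g_0$-invariant null field $Z$ with $Z(o)=p$. This field is parallel because $T_yp=0$. Writing $Z=\nabla u$ with $u(o)=0$, we find $c_i=\cosh\omega_iu$. Now set $x_i=c_i\xi_i$ and shift the coordinate along $Z$ by $-\frac12\sum_i(\dot c_i/c_i)|x_i|^2$. This turns (22) into the oscillator terms of (11).

It remains to show that $M_0$ is a core and that the parity rule holds.

### 4.4 The core

By (20), every form in $\mathfrak h^{[q]}$ is a sum of a form in $\mathfrak h_0^{[q]}$, forms on the individual $E_i$, and, for null blocks, forms $p\wedge\beta$ with $\beta$ on $E_i$. Applying this to $B_3-T$ and to the other $B_q$ gives

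$$A=B_3^0+B_2^0\wedge e_*+\sum_i(\alpha_i+p\wedge\beta_i).\tag{23}$$

Here $B_2^0$ and $B_3^0$ are forms on $V_0$, while $\alpha_i$ and $\beta_i$ are forms on $E_i\oplus\mathbb Ce_*$, with $\beta_i=0$ for split blocks.

The part of $\gamma$ tangent to $M_0$ is a Killing vector of $M_0$. By (17) and (23), its jet has values in $V_0\otimes\mathbb C$ if $B_2^0=0$, and in $(V_0\oplus\mathbb Re_*)\otimes\mathbb C$ otherwise. Put $\delta=0$ in the first case and $\delta=1$ in the second. The tangential part then equals $\sum_ae_aK_a$, with $d_0+\delta$ constant orthonormal generators $e_a$ and linearly independent Killing vectors $K_a$. The Clifford relation gives the first equation of (10). The $K_a$ are restrictions of elements of $\mathfrak g_0\otimes\mathbb C$, so they commute with $Z$ when $Z$ is defined.

The same analysis applies at every point of $M_0$, since $\mathfrak g_0$ preserves the blocks. At each such point, the $e_a$ are therefore orthonormal vectors of the local space $\tilde V$, and they are orthogonal to the blocks.

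Now take $\nu$ tangent to $M_0$ in (6), and extract the coefficient of $e_ae_b$ with $a<b$. The terms with $\mu$ in a block $E_i$ sum to $-p_\nu\gamma^\mu\iota_\mu\beta_i$. This has positive degree in $E_i$ and does not contribute. The terms with $\mu$ tangent to $M_0$ contribute $[K_a,K_b]_\nu$. Hence

$$[K_a,K_b]=-2\,w_{abc}K_c ,\tag{24}$$

where $w_{abc}$ is the totally antisymmetric coefficient of $e_ae_be_c$ in $\widehat W$. For distinct indices, it equals $-N^{-1}\mathrm{Tr}(\widehat We_ae_be_c)$. By (7), the derivative of $\widehat W$ has degree one, so this trace is constant. Thus $M_0$ is a core of defect $\delta$. Flat factors can be absorbed in it, without changing $\delta$, by adding their translations to the $K_a$.

### 4.5 The parity rule

We work on the submanifold where the coordinates $x_i$ of all null blocks vanish. There, the components of $\gamma$ along a curved block $E_i$ are odd forms on the fixed space $E_i\oplus\mathbb Ce_*$ defined at $o$. For a space form, this follows from the jet (17), (23), because these components form a Killing vector of the factor. For an oscillator, the Killing identity $\nabla^2_{y,y'}K=R(y,K)y'$ and (21) give

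$$\gamma(\partial/\partial x^l)=e_l\cosh\omega_i u+\omega_i^{-1}(\iota_l\beta_i)\sinh\omega_i u .\tag{25}$$

The corresponding statement for the core was proved in Sec. 4.4.

*At most one piece involves $e_*$.* Let $s=s'+s''e_*$ and $t=t'+t''e_*$ be components along two different pieces, where the primed forms do not contain $e_*$. Then $0=\{s,t\}=2s''t''$. The factors $s''$ and $t''$ are forms on orthogonal subspaces, and they depend analytically on the point. Hence one of them vanishes identically.

*Every piece of defect 1 involves $e_*$.* For the core, this is the definition of $\delta$. Suppose that a curved block $E$ of dimension $k$ does not involve $e_*$. At each point, the gamma matrices of an orthonormal frame of that block define a parity-preserving endomorphism of the complex Clifford algebra of $E$. This algebra has no nontrivial graded ideals, so the endomorphism is an automorphism. It thus fixes the volume element up to sign. Hence the product of these $k$ matrices is a nonzero constant.

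For an oscillator with odd $k$, Eq. (25) makes this product homogeneous of odd degree in $e^{\pm\omega u}$. It then has no constant term, which is a contradiction. For a space form with even $k$, the ambient components $\gamma_a$ are linear in $x$. The product is proportional to $\epsilon_{a_0\dots a_k}x_{a_0}\gamma_{a_1}\cdots\gamma_{a_k}$, which is an odd polynomial. It cannot be a nonzero constant on the connected complex quadric, because the quadric is invariant under $x\to-x$.

Therefore, the total defect is at most 1. It is 0 for odd $d$, where there is no $e_*$. This completes the proof of (B).

## 5. LOW DIMENSIONS: THE EXPLICIT METRICS

For $d=2$, homogeneity means constant curvature. For $d=3$, Sec. 4 leaves either a single split block or a core of defect 0 with $f_{abc}\propto\epsilon_{abc}$. Both have constant curvature. Conversely, (B) allows constant curvature in every dimension.

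*For $d=4$, a decoupled four-component operator exists if and only if the metric is locally of constant curvature, or a product of a line with a three-dimensional space of constant curvature, or one of*

$$d\Sigma^2+\eta_{ij}(dy^i+n^i\mathcal A)(dy^j+n^j\mathcal A),\tag{26a}$$

$$\ell^2\,\frac{dr^2+2\,du\,dv}{r^2}\pm\frac{du^2}{r^4}+dz^2,\tag{26b}$$

$$2\,du\,dv+dx^2+dy^2-\big[\tau^2(x^2+y^2)+s\,(x\cos\tau u+y\sin\tau u)^2\big]du^2 .\tag{26c}$$

In (26a), $\Sigma$ is a Riemannian or Lorentzian surface of any constant curvature, and $d\mathcal A=2\,\mathrm{vol}_\Sigma$. The flat metric $\eta$ has the complementary signature, and $n\in\mathbb R^2$ is arbitrary. In (26c), either $\tau$ and $s$ are real, or $s=0$ and $\tau^2<0$. The geometries themselves are known naturally reductive spaces [16].

To prove this, note that a null block requires $d\ge5$, while a split block gives one of the first two cases. Without blocks, the space-time is a core with $A=H+B\wedge e_*$, where the 3-form $H=*t$ and the 2-form $B$ are complex. Its Killing vectors are $K_v=(v,H_v)$ and $K_*=(0,B)$. Total antisymmetry of the structure constants fixes their brackets (16) as

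$$[K_*,K_v]=K_{Bv},\qquad [K_v,K_w]=K_{2H_vw}+B(v,w)K_* .\tag{27}$$

The first relation says that $B$ preserves $H$, that is, $Bt=0$. Each $H_v$ also annihilates $t$, so $[H_v,H_w]=H_{H_vw}$. The second relation then gives

$$R(v,w)=-H_{H_vw}-B(v,w)B,\tag{28}$$

and the Bianchi identity gives $B\wedge B=0$. All derivatives of $R$ follow from the rule $\nabla_v=H_v\cdot$, so the data $(t,B)$ determine the local metric.

We now impose reality. The first term in (28) has no Weyl part. The two Weyl spinors are therefore the symmetrized squares of the self-dual and anti-self-dual parts of $B$. They are complex conjugates only if $B$ is real or imaginary. Reality of the Ricci tensor then shows that $t$ is also real or imaginary.

If $t$ is imaginary and nonzero, then $\nabla R$ is imaginary and must vanish. Hence $B$ commutes with all the $H_v$. These span the algebra $\Lambda^2t^\perp$, which contains $B$ and has trivial center, so $B=0$.

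Conversely, let $t$ be real, and let $B$ be real or imaginary, with $Bt=0$ and $B\wedge B=0$. The 3-form $2H+B\wedge e_*$ is then decomposable, so (27) obeys the Jacobi identity. The associated real local homogeneous space is a core with these data. There are four cases.

1. If $B=0$ and $t$ is non-null, (28) describes a line times a space of constant curvature.

2. If $B=\beta\,\mathrm{vol}_P$ for a nondegenerate plane $P$, then $H=n\wedge\mathrm{vol}_P$ with $n\in P^\perp$. Vectors $\xi\in P^\perp$ extend to invariant fields with $\nabla_v\xi=H_v\xi$. These are commuting Killing vectors with constant inner products, and $d\xi=-2\langle n,\xi\rangle\mathrm{vol}_P$. This gives (26a). By (28) and O'Neill's formula, the curvature of $\Sigma$ is $\pm(4\langle n,n\rangle+\beta^2)$, with the upper sign for Riemannian $\Sigma$. Since $\beta^2$ can be any real number, including zero, all parameter values occur.

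3. If $B$ is null and $t$ is spacelike, then up to a Lorentz transformation the data depend only on $|t|$ and on whether $B$ is real or imaginary. They are realized by $g^{-1}=g_{AdS_3}^{-1}\mp\xi\otimes\xi+\partial_z^2$, where $\xi$ is a null left-invariant field on $SL(2,\mathbb R)$. Indeed, the three right-invariant fields, $\xi$ and $\partial_z$ make this metric a core, with $t\propto\partial_z$ and the null rotation $B\propto\mathrm{ad}\,\xi$. In Poincaré coordinates this is (26b).

4. In the remaining cases, $H=\tau\,p\wedge e_1\wedge e_2$ and $B\otimes B=s\,(p\wedge e_1)\otimes(p\wedge e_1)$, with $p$ null. Each covariant derivative acts on the curvature (28) as $\tau\,p\otimes(e_1\wedge e_2)$. The curvature and all its derivatives thus agree with those of (26c) at $u=0$. For $s=0$ and $\tau^2<0$, the operator is supplied by (15).

This proves (C).

Every metric in the list that is not of constant curvature has a parallel vector, so it is Einstein only if it is Ricci flat. For a product with a line, this forces flatness. In (26a) it forces $n=0$ and a flat $\Sigma$. The metric (26b) has nonzero scalar curvature. In (26c) it requires $s=-2\tau^2$. Hence, *the only four-dimensional Einstein space of non-constant curvature with a decoupled four-component Dirac equation is the Ozsváth-Schücking wave* [17].

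## 6. AN EXAMPLE: THE GÖDEL UNIVERSE

The Gödel metric, $ds^2=-(dt+e^xdy)^2+dx^2+\frac12e^{2x}dy^2+dz^2$, is of type (26a). Besides $\partial_t$ and $\partial_z$, it has the Killing vectors

$$K_-=\partial_y,\qquad K_0=\partial_x-y\partial_y,\qquad K_+=-2e^{-x}\partial_t+y\partial_x+\big(e^{-2x}-\tfrac12y^2\big)\partial_y .\tag{29}$$

They satisfy $[K_0,K_\pm]=\mp K_\pm$ and $[K_-,K_+]=K_0$. With $C=K_0^2+\{K_+,K_-\}$, the wave operator is $\Box=C+\partial_t^2+\partial_z^2$. Define

$$\mathcal L=\begin{pmatrix}K_0-\frac12&2K_-\\ K_+&-K_0-\frac12\end{pmatrix},\qquad D=\begin{pmatrix}\mathcal L&\partial_t-i\partial_z\\ \partial_t+i\partial_z&-\mathcal L\end{pmatrix}.\tag{30}$$

The commutators give $\mathcal L^2=C+\frac14$, and so $D^2=\Box+\frac14$. For $m\ne0$, the general solution of $D\psi=m\psi$ is therefore $\psi=(D+m)\phi$, where each component of $\phi$ obeys $(\Box+\frac14-m^2)\phi=0$.

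Write such a component as $e^{i(ky+k_zz-\varepsilon t)}f$ with $\varepsilon k<0$. In the variable $\zeta=2\sqrt2\,|k|e^{-x}$, we obtain Whittaker's equation

$$\Big[\frac{d^2}{d\zeta^2}-\frac14+\frac{\sqrt2\,|\varepsilon|}{\zeta}+\frac{\frac14-\nu^2}{\zeta^2}\Big]f=0,\qquad \nu=\sqrt{\varepsilon^2+k_z^2+m^2}.\tag{31}$$

Its normalizable solutions are $f=\zeta^{\nu+1/2}e^{-\zeta/2}L_j^{2\nu}(\zeta)$, where $L_j^{2\nu}$ is a Laguerre polynomial, $j=0,1,2,\dots$, and $\sqrt2\,|\varepsilon|=j+\frac12+\nu$. Thus,

$$|\varepsilon|=\sqrt2\,\big(j+\tfrac12\big)+\sqrt{\big(j+\tfrac12\big)^2+k_z^2+m^2}.\tag{32}$$

This is the known scalar spectrum [18] with a shifted mass. The spinor levels of (30) show no spin splitting.

## 7. CONCLUSION

The requirement that the squared Dirac equation not couple the spinor components turns the gamma matrices into Killing vectors. Together with symmetric quantization, it forces the space-time to be flat. With a free connection term, it selects the metrics (11), and we have constructed an operator for each of them. The price is that this term differs from that of Fock and Weyl by a non-minimal coupling.

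The parity rule is a real restriction. For instance, $AdS_2\times S^2$ has total defect 2. The construction of Sec. 3 gives it a decoupled equation with eight components, but by (C) it has none with four.

We have classified the metrics rather than all the operators on each metric. Above four dimensions, the cores are described through the complex Lie algebras (10), without a list of their real forms. It would be interesting to determine which of these operators have a conserved probability current, and which electromagnetic fields are compatible with them.
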